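\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand\RR{\mathbb R}
\newcommand\maA{\mathcal A}
\newcommand\maB{\mathcal B}
\newcommand\maC{\mathcal C}
\newcommand\maD{\mathcal D}
\newcommand\maG{\mathcal G}
\newcommand\maH{\mathcal H}
\newcommand\maK{\mathcal K}
\newcommand\maL{\mathcal L}
\newcommand\maS{\mathcal S}
\newcommand\VF{\mathfrak X}
\newcommand\pa{\partial}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\Cio{\mathcal C^{\infty,0}}
\newcommand\Cphi{\mathcal C_{\phi}^{(\infty)}}
\newcommand\Diff{\operatorname{Diff}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Power-law potentials and difference quotients]
{Schr\"odinger operators with power-law potentials and
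groupoids of difference quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beschastnyi, Carvalho, Nistor, and Qiao integrated the Lie--Rinehart
algebra generated by the vector fields $\phi(t)\pa_t$ and $\psi(t)\pa_x$ on
a cylinder to a continuous family groupoid. This gave them parametrices for
Schr\"odinger operators with non-integer power-law potentials. We give a
short proof of their theorem. After the cross-section is embedded in a
Euclidean space, an arrow of the groupoid becomes a difference quotient
together with a flow time, and right translations become affine maps. The
implicit function theorem provides the charts, and one chain rule identity
determines the algebra of functions. The proof requires no exponential
charts, no separate constructions at the two ends, and no gluing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

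Consider on $\RR^n\setminus\{0\}$ the operator
\begin{equation}\label{eq.H}
  H := -\Delta+V\,,
\end{equation}
where $V(z)$ behaves like $|z|^{-2\gamma}$ at the origin and like
$|z|^{2\gamma'}$ at infinity, with $\gamma,\gamma'\in\RR$ arbitrary. Let
$t=|z|$. After multiplication by a weight, $H$ is built from vector fields
\begin{equation}\label{eq.fields}
  X:=\phi(t)\pa_t \quad\text{and}\quad \psi(t)Y\,,
\end{equation}
where $Y$ is a vector field on the unit sphere and $\phi,\psi$ are powers of
$t$ near $0$ and near $\infty$. These fields are in general not smooth up to
the boundary. Beschastnyi, Carvalho, Nistor, and Qiao \cite{BCNQ} showed that
they nevertheless come from a continuous family groupoid (a
\emph{CF-groupoid}); see also the announcement \cite{BCNQproc}. Their
integration theorem \cite[Theorem 3.3, with Proposition 3.2]{BCNQ} allows
general $\phi$ and $\psi$, and any closed manifold $M_1$ in place of the
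sphere. It leads to a parametrix of $H$ \cite[Theorem 4.2]{BCNQ}.

We give a simpler proof of the integration theorem, and then derive the
parametrix theorem from it. The proof has three steps.
\begin{enumerate}[(i)]
\item We embed $M_1$ in $\RR^N$ and describe an arrow from $(t,x)$ to $(t,y)$
by the vector $v=(y-x)/\psi(t)$. Where $\psi(t)=0$, we let $v$ be a tangent
vector. The resulting set $\maH_\psi$ is locally given by one regular
equation, and its product is everywhere the addition of vectors.

\item The flow of $X$ acts on $v$ by a positive scalar. This scalar has an
integral formula that remains valid at the boundary. Hence right translations
in $\maG_{\psi,\phi}:=\maH_\psi\rtimes\RR$ are affine, and the axioms of a
CF-groupoid can be read off.

\item The chain rule identity \eqref{eq.key} produces exactly the derivatives
$\psi^jX^kY_1\cdots Y_j$ that appear in the theorem, in that order. The
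invariant vector fields are read off from the product.
\end{enumerate}

The proof in \cite{BCNQ} builds $\maH_\psi$ in two different ways, according
to whether $\psi$ vanishes at an end point. The vanishing case uses a
connection and rescaled exponential charts, and a separate argument extends
the flow in those charts. The Lie--Rinehart algebra is computed for each
groupoid in each case, and the second end is handled by repetition or by a
gluing theorem. Steps (i)--(iii) replace all of this. They use only an
embedding of $M_1$ and differential calculus. They also apply directly when
$\phi$ is merely continuous and the interval is unbounded.

Several ingredients have a history. The groupoid $\maH_\psi$ is Connes'
tangent groupoid \cite[II.5]{Connes} with deformation parameter $\psi(t)$.
For a vector space, the formula $y=x+\lambda v$ is the usual chart of the
tangent groupoid; Bertram \cite{Bertram} bases differential calculus on it.
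For $\phi=\psi=t$, the semi-direct product is the gauge adiabatic groupoid of
Debord and Skandalis \cite{DS}, which also underlies the edge modification of
\cite{Nistor}. Cusp calculi were treated by CF-groupoids in \cite{LMN05}.
From \cite{BCNQ} we keep the semi-direct product, the straightening of $X$,
and the conjugation argument of the last section. The integral in
\eqref{eq.c} also appears there, as a means of computing a limit
\cite[proof of Proposition 3.5]{BCNQ}. Our contribution is to combine this
integral with the embedded model, so that all structure maps have global
formulas. None of the results just mentioned is assumed below.

\subsection*{Contents of the paper}
Section \ref{sec.cf} contains the definitions and two elementary lemmas. The
integration theorem is stated and proved in Section \ref{sec.main}, where we
also check that our groupoids are those of \cite{BCNQ}. Section
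\ref{sec.schr} treats the operator \eqref{eq.H}. Only that section uses an
outside result, namely the general pseudodifferential calculus of a
CF-groupoid, which \cite{BCNQ} uses in the same way.

\section{Continuous family groupoids and flows on intervals}\label{sec.cf}

\subsection{CF-groupoids and their Lie--Rinehart algebras}\label{ssec.cf}
We follow \cite{Pat00,BCNQ}. Let $B$ be a locally compact metrizable space. A
function on an open subset of $\RR^q\times B$ is \emph{of class $\Cio$} if
its partial derivatives of all orders $\ge0$ in the $\RR^q$ variables exist
and are jointly continuous. A \emph{continuous family of manifolds}
$p:W\to B$ is a paracompact space with Hausdorff fibers and an atlas of
fiber-preserving charts onto open subsets of $\RR^q\times B$, whose
transition maps are $\Cio$. Vectors tangent to the fibers are called
\emph{vertical}. Functions, vertical vector fields, and fiber-preserving maps
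are $\Cio$ if they are so in charts.

Let $\maG$ be a locally compact groupoid with domain map $d$ and range map
$r$. It is a \emph{CF-groupoid} if $(\maG,d)$ and $(\maG,r)$ are continuous
families, inversion is an isomorphism between them, and the left translations
$h\mapsto gh$ between $r$-fibers are $\Cio$, with $g$ as the continuous
parameter. It suffices to make $(\maG,d)$ a continuous family for which
\begin{equation}\label{eq.criterion}
  d^{-1}(r(g))\ni h\longmapsto hg\in d^{-1}(d(g))
  \quad\text{is $\Cio$, with parameter $g$.}
\end{equation}
Indeed, inversion then transports this structure to $(\maG,r)$, and
$gh=(h^{-1}g^{-1})^{-1}$. From now on, fibers of a groupoid are $d$-fibers.

The \emph{Lie--Rinehart algebra} of $\maG$ consists of the algebra
$\maA(\maG)$ of right-invariant $\Cio$ functions and the Lie algebra
$\maL(\maG)$ of right-invariant $\Cio$ vertical vector fields. The latter is
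a module over the former and acts on it by derivations. Invariant objects are
determined by their restrictions to the units, and we write $\maA(\maG)_0$
and $\maL(\maG)_0$ for the spaces of restrictions. Thus
\[
  \maA(\maG)_0=\{u\mid u\circ r\text{ is }\Cio\}\,.
\]
The \emph{anchor} of $Z\in\maL(\maG)$ is the derivation $r_*Z$ defined by
$Z(u\circ r)=((r_*Z)u)\circ r$. We work with real scalars; the complex
statements follow by complexification.

The next lemma allows us to compute away from the boundary.

\begin{lemma}\label{lem.dense}
Let $p:W\to B$ be a continuous family, let $B^\circ\subset B$ be open and
dense, and put $W^\circ:=p^{-1}(B^\circ)$. Let $\maD$ be a set of $\Cio$
vertical vector fields that spans every vertical tangent space. Suppose that
$f\in\maC(W)$ is smooth on the fibers of $W^\circ$, and that every
$D_1\cdots D_jf$ with $D_i\in\maD$ is the restriction to $W^\circ$ of a
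continuous function on $W$. Then $f$ is $\Cio$.
\end{lemma}

\begin{proof}
Work in a small chart with coordinates $(z,m)\in\RR^q\times B$. By Cramer's
rule, each $\pa_{z_i}$ is a combination of elements of $\maD$ with $\Cio$
coefficients. Hence each $\pa_z^\nu f$ extends to a continuous function
$f_\nu$. As $m\in B^\circ$ tends to $m_0$, the functions
$\pa_z^\nu f(\cdot,m)$ converge locally uniformly to $f_\nu(\cdot,m_0)$.
Therefore $f(\cdot,m_0)$ is smooth, with derivatives $f_\nu(\cdot,m_0)$.
\end{proof}

\subsection{Flows and weights on an interval}\label{ssec.flow}
Let $I=[\alpha,\beta]\subset[-\infty,\infty]$, let
$\phi:(\alpha,\beta)\to(0,\infty)$ be continuous, and put $X:=\phi\pa_t$. As
in \cite{BCNQ}, we assume throughout that $\phi$ is \emph{complete}, meaning
that $\int dt/\phi$ diverges at both end points. A primitive $F$ of $1/\phi$
is then a homeomorphism $I\to[-\infty,\infty]$, and $X=\pa_F$ in the
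interior. So the flow
\[
  \sigma_s(t):=F^{-1}(F(t)+s)
\]
of $X$ is a continuous action of $\RR$ on $I$ that fixes the end points.
Smoothness on $(\alpha,\beta)$ will refer to the coordinate $F$. This is the
usual notion when $\phi$ is smooth.

Let $\Cphi$ be the set of $u\in\maC(I)$ such that every $X^ku$ exists on
$(\alpha,\beta)$ and extends continuously to $I$. It is an algebra by the
Leibniz rule. We call a differentiable function
$w:(\alpha,\beta)\to(0,\infty)$ a \emph{weight} if $\ell_w:=Xw/w$ extends to
an element of $\Cphi$. In that case we put
\begin{equation}\label{eq.c}
  c_w(t,s):=\exp\int_0^s\ell_w(\sigma_\theta(t))\,d\theta\,,
  \qquad (t,s)\in I\times\RR\,.
\end{equation}

\begin{lemma}\label{lem.c}
The functions $c_w$ and $1/c_w$ are $\Cio$ on the family $I\times\RR\to I$,
and
\[
  c_w(t,s+s')=c_w(\sigma_s(t),s')\,c_w(t,s)\,,\qquad
  w(\sigma_s(t))=c_w(t,s)\,w(t)\,.
\]
The first identity holds for all $t\in I$. The second holds for
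$t\in(\alpha,\beta)$, and for all $t\in I$ if $w$ extends continuously to $I$.
\end{lemma}

\begin{proof}
The function $\log c_w$ is continuous. For interior $t$ and $k\ge1$ we have
$\pa_s^k\log c_w=(X^{k-1}\ell_w)(\sigma_s(t))$, so Lemma \ref{lem.dense}
applies to it. The first identity follows by splitting the integral at $s$.
The second follows from $\pa_s\log w(\sigma_s(t))=\ell_w(\sigma_s(t))$ and,
at the end points, by continuity.
\end{proof}

\section{Integration on a cylinder}\label{sec.main}

\subsection{Setting and statement of the integration theorem}
Let $\phi$ be as in Subsection \ref{ssec.flow} and let $\psi\in\Cphi$ be a
weight. This is the hypothesis on $\psi$ in \cite{BCNQ}. The function $\psi$
may vanish at neither, one, or both end points. Let $M_1$ be a closed
manifold, and put
\[
  M:=I\times M_1\,,\qquad M^\circ:=(\alpha,\beta)\times M_1\,,\qquad
  \VF:=\CI(M_1;TM_1)\,.
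\]
Define
\begin{align*}
  \maA_\psi&:=\{u\mid \psi^jY_1\cdots Y_ju\in\maC(M)
     \text{ for all } j\ge0,\ Y_i\in\VF\}\,,\\
  \maA_{\psi,\phi}&:=\{u\mid \psi^jX^kY_1\cdots Y_ju\in\maC(M)
     \text{ for all } j,k\ge0,\ Y_i\in\VF\}\,.
\end{align*}
Here $u\in\maC(M)$, and each condition means that the expression exists on
$M^\circ$ and is the restriction of a continuous function on $M$. In
particular, the elements of $\maA_{\psi,\phi}$ are smooth on $M^\circ$, and
those of $\maA_\psi$ are smooth on each slice $\{t\}\times M_1$ of $M^\circ$.

\begin{theorem}[{\cite[Proposition 3.2 and Theorem 3.3]{BCNQ}}]\label{thm.main}
Under these assumptions, the following statements hold.
\begin{enumerate}
\item The groupoid $\maH_\psi$ of Equation \eqref{eq.Hpsi} is a CF-groupoid
with units $M$. It carries an action of $\RR$ by CF-groupoid automorphisms
with infinitesimal generator $X$, and $\maG_{\psi,\phi}:=\maH_\psi\rtimes\RR$
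is a CF-groupoid.

\item The anchors of both groupoids are injective. When invariant vector
fields are identified with their anchors,
\begin{align*}
  \maA(\maH_\psi)_0&=\maA_\psi\,,&
  \maL(\maH_\psi)_0&=\psi\maA_\psi\VF\,,\\
  \maA(\maG_{\psi,\phi})_0&=\maA_{\psi,\phi}\,,&
  \maL(\maG_{\psi,\phi})_0&=\maA_{\psi,\phi}X+\psi\maA_{\psi,\phi}\VF\,.
\end{align*}

\item If $\psi/\psi_1$ and $\psi_1/\psi$ belong to $\Cphi$, then there are
canonical isomorphisms $\maH_\psi\simeq\maH_{\psi_1}$ and
$\maG_{\psi,\phi}\simeq\maG_{\psi_1,\phi}$.
\end{enumerate}
\end{theorem}

We prove (1) and (3) in Subsection \ref{ssec.groupoids} and (2) in Subsection
\ref{ssec.LR}. The minimality of $\maH_\psi$, which plays no role in these
proofs, is treated in Subsection \ref{ssec.compare}.

\subsection{The groupoids}\label{ssec.groupoids}
Fix an embedding $M_1\subset\RR^N$, so that each $T_xM_1$ is a linear
subspace of $\RR^N$. For $(t,x,v)\in M\times\RR^N$ we always write
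\[
  y:=x+\psi(t)v\,.
\]
Define, with the subspace topology,
\begin{equation}\label{eq.Hpsi}
  \maH_\psi:=\{(t,x,v)\in M\times\RR^N\mid
  y\in M_1,\text{ and } v\in T_xM_1\text{ if }\psi(t)=0\}\,.
\end{equation}
We regard $(t,x,v)$ as an arrow from $(t,x)$ to $(t,y)$, and set
\[
  (t,y,v')(t,x,v):=(t,x,v+v')\,,\qquad (t,x,v)^{-1}:=(t,y,-v)\,.
\]
For fixed $t$ with $\psi(t)>0$, this is the pair groupoid of $M_1$, in the
coordinates $(x,y)$. For $\psi(t)=0$, it is $TM_1$ with fiberwise addition.
All the formulas are continuous, so $\maH_\psi$ is a topological groupoid.

\begin{lemma}\label{lem.family}
The set $\maH_\psi$ is closed in $M\times\RR^N$, and $(\maH_\psi,d)$ is a
continuous family of submanifolds of $\RR^N$. Its vertical tangent space at
$(t,x,v)$ is $T_yM_1$. A fiber-preserving map into $\maH_\psi$ (over a
continuous map of bases), or a vertical vector field on $\maH_\psi$, is
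$\Cio$ if and only if its $N$ components are.
\end{lemma}

\begin{proof}
Let $(t_0,x_0,v_0)$ be in the closure of $\maH_\psi$ and let
$\lambda_0:=\psi(t_0)$. Then $y_0=x_0+\lambda_0v_0$ lies in $M_1$. Near $y_0$,
write $M_1$ as the zero set of a submersion $f$, and put
\[
  E(\lambda,x,v):=\lambda^{-1}f(x+\lambda v)\,.
\]
This is a smooth function near $(\lambda_0,x_0,v_0)$ in
$\RR\times M_1\times\RR^N$. Indeed, if $\lambda_0=0$, then $f(x)=0$ there, so
$E=\int_0^1Df(x+\theta\lambda v)v\,d\theta$, which takes the value $Df(x)v$ at
$\lambda=0$. Hence, near our point, $\maH_\psi$ is given by the equation
\[
  E(\psi(t),x,v)=0\,.
\]
In particular, it is closed. The derivative $\pa_vE=Df(x+\lambda v)$ is
surjective, and its kernel at a point of $\maH_\psi$ is $T_yM_1$.

Apply the implicit function theorem to $E$. After a suitable splitting
$v=(v_1,v_2)$ of the coordinates, $\maH_\psi$ is locally a graph
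$v_2=e(\psi(t),x,v_1)$ with $e$ smooth. We take $(v_1,t,x)$ as a chart. Since
$\psi$ is continuous, all components of $v$ are $\Cio$ in this chart. The
fiber coordinates of every such chart are among the components of $v$. This
shows that the transition maps are $\Cio$, and proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(1) and (3)]
Let $c:=c_\psi$ and define
\begin{equation}\label{eq.action}
  \tau_s(t,x,v):=\big(\sigma_s(t),\,x,\,v/c(t,s)\big)\,.
\end{equation}
Since $\psi(\sigma_s(t))=c(t,s)\psi(t)$, the map $\tau_s$ preserves both the
point $y$ and the condition $\psi(t)=0$. It is also linear in $v$. So it maps
$\maH_\psi$ to itself and respects products. By Lemmas \ref{lem.c} and
\ref{lem.family}, $\tau$ is a continuous action of $\RR$ by $\Cio$ maps. Over
$M^\circ$ it reads $(t,x,y)\mapsto(\sigma_s(t),x,y)$, so its generator is $X$.

The semi-direct product is the space $\maH_\psi\times\RR$, with product
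$(h',s')(h,s)=(\tau_{-s}(h')h,s+s')$ and inverse
$(h,s)^{-1}=(\tau_s(h^{-1}),-s)$. Explicitly,
\begin{equation}\label{eq.product}
\begin{gathered}
  d(t,x,v,s)=(t,x)\,,\qquad r(t,x,v,s)=(\sigma_s(t),y)\,,\\
  (\sigma_s(t),y,v',s')\,(t,x,v,s)=\big(t,\,x,\,v+c(t,s)v',\,s+s'\big)\,.
\end{gathered}
\end{equation}
It is a continuous family over $M$, with $s$ as an additional fiber
coordinate. Right translation by $g=(t,x,v,s)$ is an affine map of $(v',s')$
whose coefficients depend continuously on $g$. By Lemma \ref{lem.family},
condition \eqref{eq.criterion} holds, so $\maG_{\psi,\phi}$ is a CF-groupoid.
Taking $s=s'=0$ gives the same for $\maH_\psi$. This proves (1).

For (3), let $\kappa:=\psi/\psi_1$. Then $\psi_1\in\Cphi$ is a weight, because
$\ell_{\psi_1}=\ell_\psi-\kappa^{-1}X\kappa$, and it has the same zeros as
$\psi$. The map $(t,x,v)\mapsto(t,x,\kappa(t)v)$ preserves $y$ and sums. It
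and its inverse are $\Cio$, so it is an isomorphism
$\maH_\psi\to\maH_{\psi_1}$. Over $M^\circ$ it is the identity in the
coordinates $(t,x,y)$. By density it commutes with the actions of $\RR$, and
hence it induces an isomorphism of the semi-direct products.
\end{proof}

\subsection{The Lie--Rinehart algebras}\label{ssec.LR}
Write $\maG:=\maG_{\psi,\phi}$ and regard $c$ as a function on $\maG$. By
Lemma \ref{lem.c}, $c$ and $1/c$ are $\Cio$, we have $c(g'g)=c(g')c(g)$, and
$c=1$ on the units. View $Y\in\VF$ as a map $M_1\to\RR^N$, and put
\[
  \widetilde Y:=Y(y)\cdot\pa_v\,.
\]
By Lemma \ref{lem.family}, the fields $\widetilde Y$ and $\pa_s$ are vertical
and $\Cio$, and they span every vertical tangent space of $\maG$.

\begin{proof}[Proof of Theorem \ref{thm.main}(2)]
Let $(t,x)\in M^\circ$. By \eqref{eq.product}, $r$ maps the fiber over $(t,x)$
diffeomorphically onto $M^\circ$. It carries $\pa_s$ to $X$ and
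$\widetilde Y$ to $\psi(t)Y$. The factor $\psi(t)$ is constant on the fiber,
and it equals $c^{-1}\,\psi\circ r$. Therefore, for $u$ smooth on $M^\circ$,
\begin{equation}\label{eq.key}
  \pa_s^k\,\widetilde Y_1\cdots\widetilde Y_j\,(u\circ r)
  =c^{-j}\,\big(\psi^jX^kY_1\cdots Y_ju\big)\circ r
  \qquad\text{on } d^{-1}(M^\circ)\,.
\end{equation}
If $u\in\maA_{\psi,\phi}$, the right side extends continuously to $\maG$.
Since $\pa_s$ commutes with each $\widetilde Y$, Lemma \ref{lem.dense} shows
that $u\circ r$ is $\Cio$. Conversely, let $u\circ r$ be $\Cio$. Then $u$ is
smooth on $M^\circ$, and the left side of \eqref{eq.key} is continuous on all
of $\maG$. Its restriction to the units is a continuous extension of
$\psi^jX^kY_1\cdots Y_ju$. Thus $\maA(\maG)_0=\maA_{\psi,\phi}$.

By \eqref{eq.product}, right translation by $g$ fixes $\pa_s$ and multiplies
vectors in the $v$ direction by $c(g)$. So the right-invariant vertical vector
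fields, with no regularity imposed, are exactly the fields
\[
  Z=(a\circ r)\,\pa_s+c\,(b\circ r)\cdot\pa_v\,,
\]
where $a:M\to\RR$, $b:M\to\RR^N$, and $b(t,x)\in T_xM_1$. By Lemma
\ref{lem.family} and the previous paragraph, $Z$ is $\Cio$ if and only if $a$
and the components $b_i$ of $b$ lie in $\maA_{\psi,\phi}$.

The condition on $b$ says that $b\in\maA_{\psi,\phi}\VF$. In one direction,
$b=\sum_ib_iE_i$, where $E_i\in\VF$ is the orthogonal projection of the $i$th
basis vector of $\RR^N$ onto $TM_1$. In the other, the algebra
$\maA_{\psi,\phi}$ contains $\CI(M_1)$. Finally, $r_*Z=aX+\psi b$ on the dense
set $M^\circ$, and this determines $a$ and $b$. So the anchor is injective and
has the stated image.

The argument applies to $\maH_\psi$ after setting $s=0$, $c=1$, $k=0$, and
$a=0$. In that case $r$ identifies the fiber over $(t,x)\in M^\circ$ with the
slice $\{t\}\times M_1$.
\end{proof}

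The proof of Theorem \ref{thm.main} is now complete.

\subsection{Comparison with the original construction, and minimality}
\label{ssec.compare}

\begin{remark}\label{rem.same}
Our groupoids are those of \cite{BCNQ}. There, $\maH_\psi$ is the same union
of pair groupoids and tangent bundles, with the product structure where
$\psi>0$. Near a zero of $\psi$, its charts send $(t,\xi)$, with
$\xi\in T_xM_1$, to the arrow from $(t,x)$ to $(t,\exp_x(\psi(t)\xi))$ if
$\psi(t)>0$, and to $\xi$ itself if $\psi(t)=0$. In our coordinates this is
\[
  v=\int_0^1(D\exp_x)(\theta\lambda\xi)\,\xi\,d\theta\,,
  \qquad\lambda=\psi(t)\,.
\]
The right side is smooth in $(\lambda,x,\xi)$ and equals $\xi$ at $\lambda=0$.
By the inverse function theorem with parameters $(\lambda,x)$, these charts
are compatible with those of Lemma \ref{lem.family}. The two actions of $\RR$
agree over $M^\circ$, and hence everywhere. In particular, nothing depends on
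the embedding.

In \cite[Proposition 3.2]{BCNQ}, the fields $Y_i$ may also depend smoothly on
$t$. This gives the same spaces, since such a field is $\sum_i b_iE_i$ with
$b_i\in\CI(M)\subset\maA_\psi$.
\end{remark}

In \cite{BCNQ}, the groupoid $\maH_\psi$ is also said to be minimal, and
therefore unique, but the term is not defined. We take it to mean the
following universal property. Call a CF-groupoid $\maK$ with units $M$ a
\emph{connected integration} if it has the same Lie--Rinehart algebra as
$\maH_\psi$, its fibers are connected, and $\maL(\maK)$ spans their tangent
spaces. If $M_1$ is connected, then $\maH_\psi$ is one.

\begin{proposition}\label{prop.min}
Every connected integration $\maK$ has a unique $\Cio$ morphism
$\Phi:\maK\to\maH_\psi$ that is the identity on $M$. If $M_1$ is connected,
then $\Phi$ is onto. In that case $\maH_\psi$ is the terminal connected
integration, and so is unique up to a unique isomorphism.
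\end{proposition}

\begin{proof}
Continuous functions of $t$ lie in $\maA_\psi$ and are annihilated by all
anchors. Hence $t\circ r=t\circ d$ on $\maK$. Over $M^\circ$, the only
possible morphism is $\Phi=(d,v)$ with $v:=(x\circ r-x\circ d)/\psi(t)$. If
$Z\in\maL(\maK)$ has anchor $\psi b$, then
\begin{equation}\label{eq.Zv}
  Zv=b\circ r\,,
\end{equation}
and the right side is $\Cio$ on all of $\maK$. So the fiberwise differential
of $v$ extends to a $\Cio$ one-form $\omega$ on $\maK$. In a chart
$(\text{ball})\times U$, for any continuous section $z_0$ and any
$m\in U\cap M^\circ$, we have
\[
  v(z,m)=v(z_0(m),m)+\int_{[z_0(m),z]}\omega\,.
\]
Thus, if $v$ extends continuously along one section, it has a $\Cio$ extension
to the whole chart. Consider the open set of arrows near which $v$ has a
$\Cio$ extension. It contains the units, as $v=0$ along the unit section.
Using constant sections and shrinking $U$, we see that it meets each fiber in
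a closed set. So it is all of $\maK$.

By density and the closedness of $\maH_\psi$, the extension $\Phi$ is a
morphism into $\maH_\psi$, and it is unique. By \eqref{eq.Zv}, it is a
submersion on each fiber. The cosets of the subgroupoid $\Phi(\maK)$ therefore
partition each fiber of $\maH_\psi$ into open sets. If $M_1$ is connected, so
are these fibers, and $\Phi$ is onto.
\end{proof}

\section{Parametrices of Schr\"odinger operators}\label{sec.schr}

Let $\maG$ be a second countable Hausdorff CF-groupoid with compact unit
space. Let $\Psi^m(\maG)$ be the space of right-invariant continuous families
of pseudodifferential operators of order $m$ on the fibers, with compactly
supported convolution kernel. The algebra $\Diff(\maG)$ generated by
$\maA(\maG)$ and $\maL(\maG)$ consists of such families. We use two standard
facts; see \cite{LMN00}, and \cite[Theorem 3]{Pat04} applied to the action of
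$\maG$ on itself.
\begin{enumerate}[(a)]
\item $\Psi^m(\maG)\Psi^{m'}(\maG)\subset\Psi^{m+m'}(\maG)$.
\item If $P\in\Diff(\maG)$ has order $m$ and is elliptic on every fiber, then
there is $Q\in\Psi^{-m}(\maG)$ such that $PQ-1$ and $QP-1$ lie in
$\Psi^{-\infty}(\maG)$.
\end{enumerate}
For $\maG=\maG_{\psi,\phi}$, the map $r$ identifies each fiber over $M^\circ$
with $M^\circ$. An invariant family thus defines a single operator on
$M^\circ$, and by continuity this operator determines the family. We identify
the two.

Now take $I=[0,\infty]$ and $M_1=S^{n-1}$, so that
$M^\circ=\RR^n\setminus\{0\}$ in polar coordinates. We use $1/t$ as a smooth
coordinate near $\infty$. Let $\rho_0,\rho_\infty$ be smooth functions of $t$,
positive on $(0,\infty)$, with $(\rho_0,\rho_\infty)=(t,1)$ near $0$ and
$(\rho_0,\rho_\infty)=(1,1/t)$ near $\infty$. The precise assumption on the
potential in \eqref{eq.H} is
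\[
  V=\rho_0^{-2\gamma}\rho_\infty^{-2\gamma'}V_0\,,\qquad
  V_0\in\CI(M)\,,\quad\gamma,\gamma'\in\RR\,.
\]
Put $\tilde\gamma:=\max\{\gamma,1\}$, $\tilde\gamma':=\max\{\gamma',0\}$, and
\[
  \phi:=\rho_0^{\tilde\gamma}\rho_\infty^{\tilde\gamma'}\,,\qquad
  \psi:=\phi/t\,,\qquad \maS:=\maG_{\psi,\phi}\,.
\]
The fields \eqref{eq.fields} are then $t^{\tilde\gamma}\pa_t$ and
$t^{\tilde\gamma-1}Y$ near $0$. Near $\infty$ they are
$-\varrho^{\tilde\gamma'+2}\pa_\varrho$ and $\varrho^{\tilde\gamma'+1}Y$, where
$\varrho=1/t$. So $\maS$ is the groupoid
$\maS_{\tilde\gamma,\tilde\gamma-1,\tilde\gamma'+2,\tilde\gamma'+1}$ used in
\cite[Section 4]{BCNQ}.

\begin{theorem}[{\cite[Proposition 4.1 and Theorem 4.2]{BCNQ}}]\label{thm.schr}
The functions $\phi$ and $\psi$ satisfy the assumptions of Theorem
\ref{thm.main}, and $\phi^2H$ is an elliptic element of $\Diff(\maS)$. There is
$Q\in\Psi^{-2}(\maS)$ such that
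\[
  H(Q\phi^2)-1\in\Psi^{-\infty}(\maS)\quad\text{and}\quad
  (Q\phi^2)H-1\in\Psi^{-\infty}(\maS)\,.
\]
\end{theorem}

\begin{proof}
The function $\phi$ is complete because $\tilde\gamma\ge1$ and
$\tilde\gamma'\ge0$. Let $\maB\subset\maC(M)$ be the algebra spanned by the
functions $\rho_0^p\rho_\infty^qf$ with real $p,q\ge0$ and $f\in\CI(M)$. It
contains $\psi$ and $\phi^2V$. The field $t\pa_t$ is smooth on $M$, and so are
the functions $t\rho_0'/\rho_0$ and $t\rho_\infty'/\rho_\infty$. Hence $\maB$ is
stable under $\VF$, under $t\pa_t$, and under $X=\psi\,t\pa_t$. It follows that
$\maB\subset\maA_{\psi,\phi}$, and that the elements of $\maB$ depending only
on $t$ lie in $\Cphi$. Among them are
\[
  \psi\,,\qquad \ell_\phi=\phi'=\psi\cdot t\phi'/\phi\,,\qquad
  \ell_\psi=\phi'-\psi\,.
\]
So $\phi$ and $\psi$ are weights, and Theorem \ref{thm.main} applies.

The Laplacian of the sphere is the sum of the squares of the rotation fields
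$\Omega_{ij}=x_i\pa_j-x_j\pa_i$, $i<j$. From
$\Delta=\pa_t^2+(n-1)t^{-1}\pa_t+t^{-2}\Delta_{S^{n-1}}$ we obtain, on all of
$M^\circ$,
\[
  P:=\phi^2H=-X^2-\sum_{i<j}(\psi\Omega_{ij})^2
  +\big(\phi'-(n-1)\psi\big)X+\phi^2V\,.
\]
Thus $P\in\Diff(\maS)$, by Theorem \ref{thm.main}(2). The invariant fields with
anchors $X$ and $\psi\Omega_{ij}$ are $\pa_s$ and $c\,\widetilde\Omega_{ij}$.
They span every vertical tangent space, so $P$ is elliptic on every fiber.

Let $Q$ be given by (b). Then $(Q\phi^2)H-1=QP-1\in\Psi^{-\infty}(\maS)$, and
\[
  H(Q\phi^2)-1=\phi^{-2}R\,\phi^2\,,\qquad
  R:=PQ-1\in\Psi^{-\infty}(\maS)\,.
\]
By Lemma \ref{lem.c}, $c_\phi$ is a positive $\Cio$ function on $\maS$, and
each right translation multiplies it by a constant. Therefore the family
$c_\phi^{-2}R\,c_\phi^2$ is continuous, smoothing, and invariant, and it has
the same support as $R$. So it lies in $\Psi^{-\infty}(\maS)$. On a fiber over
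$M^\circ$, the function $c_\phi$ is a constant multiple of $\phi\circ r$. Hence
this family is the operator $\phi^{-2}R\,\phi^2$.
\end{proof}

\begin{remark}
As printed, \cite[Theorem 4.2]{BCNQ} omits the terms $-1$, and the statements
of that section have the factor $\phi$ where the computations preceding them
give $\phi^2$. We have stated the intended form. It implies the parametrix
statement with a single factor $\phi$, because $Q\phi^2=(Q\phi)\phi$, and
$Q\phi\in\Psi^{-2}(\maS)$ by (a), as $\phi\in\maB$. Note also that the only
property of $V$ used in the proof is $\phi^2V\in\maA_{\psi,\phi}$.
\end{remark}

\end{document}
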